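# A semicircle law for the level crossings of the Rudin–Shapiro polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k$ be the Rudin–Shapiro polynomial of degree $n-1$, where $n=2^k$. We prove that the equation $|P_k(e^{it})|^2=(1+\eta)n$ has $\kappa\sqrt{1-\eta^2}\,n+O(n^{1-\delta})$ solutions in a period, uniformly for $-1\le\eta\le1$. Here $\delta>0$ and $\kappa\in(1.059,1.089)$ are absolute constants. The corresponding formula holds on every arc whose length is large compared with $1/n$. This replaces lower bounds of Erdélyi by an asymptotic formula. We also prove Saffari's conjecture on short arcs with a power saving, and we show that $P_k$ has $n/2+O(n^{1-\delta})$ zeros in the open unit disk.

## 1. Introduction

The Rudin–Shapiro polynomials are defined by $P_0=Q_0=1$ and
$$P_{k+1}(z)=P_k(z)+z^{2^k}Q_k(z),\qquad Q_{k+1}(z)=P_k(z)-z^{2^k}Q_k(z).$$
Throughout, $n=2^k$. On the unit circle $|P_k|^2+|Q_k|^2=2n$, so
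$$f_k(t):=\frac{|P_k(e^{it})|^2}{n}-1$$
takes values in $[-1,1]$. For an interval $I$ put
$$N_k(I,\eta)=\#\{t\in I: f_k(t)=\eta\},\qquad N_k(\eta)=N_k([0,2\pi),\eta).$$
Replacing $P_k$ by $Q_k$ only changes the sign of $f_k$, so our results on $N_k$ apply to both polynomials.

### Previous results

The best previous bounds that we know of are due to Erdélyi.

* Improving a bound of order $n^{0.539}$ from [1], he proved in [6] that $N_k(0)\ge n/4+1$, and that for fixed $|\eta|<1/2$ and $\varepsilon>0$,
$$N_k(\eta)\ge(1/2-|\eta|-\varepsilon)\,n/2\qquad(k\ge k_{\eta,\varepsilon}).$$
* Theorems 2.4 and 2.5 of [5] give, for fixed $\eta\in(-1,1)$ and large $k$, the upper bound $N_k(\eta)\le C\sqrt{1-|\eta|}\,n$. When $|\eta|>1/\sqrt2$ they also give $N_k(\eta)\ge(1-\varepsilon)(1-|\eta|)n/2$.
* In [7] he showed that the number of zeros of $f_k$ in an interval $I\subset[0,2\pi)$ lies between $n|I|/(8\pi)$ and $n|I|/\pi$, up to an error $O(\sqrt{n\log n})$.

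These results give no lower bound for $1/2\le|\eta|\le1/\sqrt2$, and no asymptotic formula at any level in $(-1,1)$. The bounds for $\eta\neq0$ rely on Rodgers's proof [9] of Saffari's conjecture, which says that the distribution of $f_k$ on a period tends to the uniform distribution on $[-1,1]$.

### New results

Fix $\delta=10^{-8}$. We have not tried to optimize this exponent. All constants implied by $O$ and $\ll$ are absolute.

**Theorem 1.** *There is an absolute constant $\kappa$, with $1.059<\kappa<1.089$, such that for all $k\ge1$, all $\eta\in[-1,1]$ and all intervals $I$ with $1/n\le|I|\le2\pi$,*
$$N_k(I,\eta)=\frac{\kappa}{2\pi}\sqrt{1-\eta^2}\;n|I|+O\big((n|I|)^{1-\delta}\big).$$
*The same formula holds if solutions are counted with multiplicity. In particular,*
$$N_k(\eta)=\kappa\sqrt{1-\eta^2}\;n+O(n^{1-\delta}).$$

The constant $\kappa$ is defined in (6) as an exponentially convergent limit of explicit integrals. We do not know a closed form for it.

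Theorem 1 replaces the coefficient $(1/2-|\eta|)/2$ of [6] by the exact coefficient, which is more than four times as large, and it covers all levels. For fixed $\eta\in(-1,1)$ it gives an asymptotic formula whenever $n|I|\to\infty$. It also shows that for $0<\lambda<1$ and large $k$, the equation $|P_k(e^{it})|^2=\lambda n$ has at least $\lambda n$ solutions. This answers Problem 2.9 of [5].

**Theorem 2.** *For $k$ and $I$ as in Theorem 1 and every interval $V\subset[-1,1]$,*
$$\frac{|\{t\in I:f_k(t)\in V\}|}{|I|}=\frac{|V|}2+O\big((n|I|)^{-5\delta}\big).$$

This is a local and quantitative form of Rodgers's theorem. The next result answers Problems 2.10–2.12 of [5], and it sharpens the bound $o(n)$ proved there for the number of zeros on the circle.

**Theorem 3.** *Counted with multiplicity, each of $P_k$ and $Q_k$ has $n/2+O(n^{1-\delta})$ zeros in the open unit disk and $O(n^{1-\delta})$ zeros on the unit circle.*

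Since the bound $n/4+1$ of [6] is not asymptotic, we also improve it for every $k\ge 2$.

**Theorem 4.** *For every $k\ge2$ we have $N_k(0)\ge n/2+2$.*

### Method

We view $f_k$ as the height of a curve on the sphere, generated by a product of rotations. The position of the curve becomes uniformly distributed and independent of the angular velocity of the product. A Kac–Rice computation, together with a bound on near-tangencies, then counts the crossings.

The matrix product, the use of representation theory and the operator $\mathcal S$ of Section 3 come from Rodgers [9], who proves decay in each representation separately. We need a rate that is uniform over all representations. The principle that such uniformity follows when the derivatives along different inverse branches are sufficiently different is due to Dolgopyat [4]; see also Arnoldi [2]. We give a short direct proof in our setting and use no theorem from these three papers.

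## 2. A curve on the sphere

Let $\mathbb S$ and $\mathbb B$ be the unit sphere and the closed unit ball of $\mathbb R^3$. Let $\sigma$ be the uniform probability measure on $\mathbb S$, and let $e_1,e_2,e_3$ be the standard basis. Vectors are columns. We write points as $v=(x,y,\xi)\in\mathbb S$ and $w=(a,b,c)\in\mathbb B$. Recall that under $\sigma$ the function $u\cdot v$ is uniform on $[-1,1]$ for each unit vector $u$.

For a $2\pi$-periodic function $F$, write $\mathbb EF$ for its mean and put
$$(\mathcal AF)(\theta)=\tfrac12\big(F(\theta/2)+F(\theta/2+\pi)\big).$$
Thus $\mathcal A^mF(\theta)$ is the average of $F$ over the $2^m$ solutions of $2^mt\equiv\theta \pmod{2\pi}$. The $q$-th Fourier coefficient of $\mathcal A^mF$ is the $(2^mq)$-th coefficient of $F$. We will repeatedly use
$$\mathbb E\,\mathcal A^mF=\mathbb EF,\qquad \mathcal A^m\big(G(2^m\cdot)\,F\big)=G\,\mathcal A^mF.$$

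### The recursion

Define real functions $x_k,y_k$ by $x_k+iy_k=\overline{P_k(e^{it})}\,Q_k(e^{it})/n$, and put $v_k=(x_k,y_k,f_k)$. Since $f_k=(|P_k|^2-|Q_k|^2)/(2n)$, the defining recursion gives
$$x_{k+1}=f_k,\qquad f_{k+1}-iy_{k+1}=e^{i2^kt}(x_k+iy_k).\tag{1}$$
Equivalently, $v_0=e_1$ and $v_{k+1}(t)=g(2^kt)v_k(t)$, where
$$g(\theta)=\begin{pmatrix}0&0&1\\-\sin\theta&-\cos\theta&0\\ \cos\theta&-\sin\theta&0\end{pmatrix}\in SO(3).$$
Hence $v_k=M_ke_1\in\mathbb S$, where $M_0=\mathrm{Id}$ and $M_k(t)=g(2^{k-1}t)\cdots g(2t)g(t)$.

Define the normalized angular velocity $W_k$ by
$$W_0=0,\qquad W_{k+1}(t)=\tfrac12\big(e_1+g(2^kt)W_k(t)\big).\tag{2}$$
It is a trigonometric polynomial of degree less than $2^k$ with values in $\mathbb B$. One checks that $g'(\theta)u=e_1\times g(\theta)u$ for $u\in\mathbb R^3$. Since rotations preserve cross products, induction gives
$$M_k'(t)u=2^k\,W_k(t)\times M_k(t)u,\qquad\text{and so}\qquad v_k'=n\,W_k\times v_k.\tag{3}$$
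Induction on $m$ also gives
$$M_{p+m}(t)=M_m(2^pt)M_p(t),\qquad W_{p+m}(t)=W_m(2^pt)+2^{-m}M_m(2^pt)W_p(t).\tag{4}$$

The next lemma says that $W_m$ varies in all three directions over the preimages of any point under $t\mapsto2^mt$. We use $\succeq$ for the usual order on real symmetric matrices.

**Lemma 5.** *Put $X_m=W_m-e_1/2$ and $C_m=\mathcal A^m(X_mX_m^T)$. Then $\mathcal A^mX_m=0$ for $m\ge1$, and*
$$C_m(t)\succeq2^{-11}\,\mathrm{Id}\qquad\text{for all } m\ge4 \text{ and all } t.$$

*Proof.* We have $X_1=0$ and $X_{m+1}(t)=\frac12g(2^mt)\big(X_m(t)+e_1/2\big)$. Also $\mathcal A(ge_1)=0$, because $g(\theta+\pi)e_1=-g(\theta)e_1$. The first assertion follows by induction.

For a symmetric matrix function $C$, put $\mathcal TC=\mathcal A(gCg^T)$. This operator preserves $\succeq$. With $E_1=e_1e_1^T$, the recursion and the first assertion give $C_{m+1}=\frac14\mathcal T(C_m+\frac14E_1)$. Therefore
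$$C_m=\sum_{j=1}^{m-1}4^{-j-1}\,\mathcal T^jE_1 .$$

Fix $t$ and put $\theta=t/2$. Let $u=(0,\cos\theta,\sin\theta)$ and $u^\perp=(0,-\sin\theta,\cos\theta)$, so that $e_1,u,u^\perp$ is an orthonormal basis. Then
$$\mathcal TE_1(t)=u^\perp(u^\perp)^T,\qquad \mathcal T^2E_1(t)=\tfrac12(q_1q_1^T+q_2q_2^T),$$
where
$$\begin{aligned}q_1&=g(\theta)g(\theta/2)e_1=\cos(\theta/2)\,e_1+\sin(\theta/2)\,u,\\ q_2&=g(\theta+\pi)g(\theta/2+\pi/2)e_1=-\sin(\theta/2)\,e_1-\cos(\theta/2)\,u.\end{aligned}$$
On the span of $e_1$ and $u$, the matrix of $\mathcal T^2E_1(t)$ is $\frac12\begin{pmatrix}1&\sin\theta\\ \sin\theta&1\end{pmatrix}$. Consequently
$$(\mathcal TE_1+\mathcal T^2E_1)(t)\succeq\tfrac12\big(1-|\sin(t/2)|\big)\mathrm{Id}.$$
Applying $\mathcal T$ once more gives
$$(\mathcal T^2E_1+\mathcal T^3E_1)(t)\succeq\tfrac14\big(2-|\sin(t/4)|-|\cos(t/4)|\big)\mathrm{Id}\succeq\tfrac{2-\sqrt2}4\,\mathrm{Id}\succeq\tfrac18\,\mathrm{Id}.$$
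For $m\ge4$ we have $C_m\succeq4^{-4}(\mathcal T^2E_1+\mathcal T^3E_1)$, which finishes the proof. ∎

### The constant $\kappa$

Let $\nu_m$ be the distribution of $W_m(t)$ when $t$ is uniform on a period. By (4), $|W_{p+m}(t)-W_m(2^pt)|\le2^{-m}$, and $W_m(2^pt)$ has distribution $\nu_m$. Hence $\nu_m$ converges weakly to a probability measure $\nu$ on $\mathbb B$, and
$$\Big|\int\phi\,d\nu-\int\phi\,d\nu_m\Big|\le2^{-m}\operatorname{Lip}(\phi)\tag{5}$$
for every Lipschitz function $\phi$. By Lemma 5, the mean of $\nu$ is $e_1/2$. Write $W_m=(a_m,b_m,c_m)$ and define
$$\kappa_m=2\,\mathbb E\sqrt{a_m^2+b_m^2},\qquad \kappa=\lim_{m\to\infty}\kappa_m=2\int\sqrt{a^2+b^2}\,d\nu .\tag{6}$$
By (5), $|\kappa-\kappa_m|\le2^{1-m}$.

**Lemma 6.** $1.059<\kappa<1.089$.

*Proof.* For $m\ge1$, (2) and Lemma 5 give $\mathcal A^mW_{m+1}(\theta)=(\frac12,-\frac14\sin\theta,\frac14\cos\theta)$. By convexity and the inequality $\sqrt{1+s}\ge1+s/2-s^2/8$ for $s\geq 0$,
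$$\kappa_{m+1}\ge\mathbb E\sqrt{1+\tfrac14\sin^2\theta}\ge1+\tfrac1{16}-\tfrac3{1024}>1.0595.$$

For the upper bound put $h_m=e^{i2^mt}(a_m+ib_m)$ and $s_m=\mathbb E|h_m|^2$. By (2),
$$2W_{m+1}=(1+c_m,\,-\operatorname{Im}h_m,\,\operatorname{Re}h_m).$$
All frequencies of $h_m$ are strictly positive, so $\mathbb Eh_m=\mathbb Eh_m^2=0$. Thus $\mathbb Ec_{m+1}=0$ and $\mathbb Eb_{m+1}^2=\mathbb Ec_{m+1}^2=s_m/8$. It follows that
$$s_{m+1}=\tfrac14+\tfrac18s_m+\tfrac1{32}s_{m-1}\qquad(m\ge1).$$
The characteristic roots are $1/4$ and $-1/8$, so $s_m\to8/27$. By Cauchy–Schwarz, $\kappa\le2\sqrt{8/27}<1.089$. ∎

## 3. A uniform spectral gap

Let $\mathcal H_\ell\subset L^2(\sigma)$ be the space of complex spherical harmonics of degree $\ell$, with the norm $\|\cdot\|$ of $L^2(\sigma)$. Rotations act unitarily on it by $U(M)Y=Y\circ M^{-1}$. For $w\in\mathbb R^3$, let $J(w)$ be the image under the derived representation of the infinitesimal rotation $u\mapsto w\times u$. We use three standard facts (see, for example, [8]).

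* **(H1)** $J(w)$ is linear in $w$ and skew-Hermitian, with eigenvalues $iq|w|$ for the integers $|q|\le\ell$.
* **(H2)** $\sum_{r=1}^3\|J(e_r)Y\|^2=\ell(\ell+1)\|Y\|^2$ for $Y\in\mathcal H_\ell$.
* **(H3)** There is $Z_\ell\in\mathcal H_\ell$ with $\|Z_\ell\|^2=2\ell+1$ such that $Y(e_1)=\langle Y,Z_\ell\rangle$ for all $Y\in\mathcal H_\ell$.

By (H1), $U(g(\theta))=e^{\theta J(e_1)}U(g(0))$ is a trigonometric polynomial of degree at most $\ell$. Hence $U(M_m)$ has degree at most $(2^m-1)\ell$.

For a periodic $\mathcal H_\ell$-valued function $F$, put $\|F\|_2^2=\mathbb E\|F\|^2$ and
$$\mathcal SF=\mathcal A\big(U(g)F\big),\qquad\text{so that}\qquad \mathcal S^mF=\mathcal A^m\big(U(M_m)F\big).$$
Let $\mathcal P_\ell$ be the space of $\mathcal H_\ell$-valued trigonometric polynomials of degree at most $\ell$. The operator $\mathcal S$ maps $\mathcal P_\ell$ into itself and does not increase $\|\cdot\|_2$.

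**Proposition 7.** *Let $\alpha=10^{-6}$. For all $\ell\ge1$, $F\in\mathcal P_\ell$ and $m\ge0$,*
$$\|\mathcal S^mF\|_2\le2\cdot2^{-\alpha m}\|F\|_2 .$$

*Proof.* Since $(1-2^{-16})^{1/2}\le2^{-7\alpha}$, it suffices to prove $\|\mathcal S^7F\|_2^2\le1-2^{-16}$ when $\|F\|_2=1$.

Take $m=7$, $G=U(M_m)F$ and $B=\mathcal A^mG=\mathcal S^mF$. Then $\|G\|_2=1$, and $G$ has degree at most $2^m\ell$. Let $\Pi$ be the orthogonal projection onto the frequencies not divisible by $2^m$. Write
$$G=G_0+G_1,\qquad G_0(t)=B(2^mt),\qquad G_1=\Pi G.$$
With $\tau=\|G_1\|_2$ we have $\|B\|_2^2=1-\tau^2$. We must show that $\tau\ge2^{-8}$.

By (3),
$$2^{-m}G'=J(W_m)G+2^{-m}U(M_m)F'.\tag{7}$$
The function $J(e_1/2)G_0$ has only frequencies divisible by $2^m$. The function $J(X_m)G_0$ has none, because $\mathcal A^m(J(X_m)G_0)=J(\mathcal A^mX_m)B=0$ by Lemma 5. So applying $\Pi$ to (7) gives
$$J(X_m)G_0=2^{-m}G_1'-\Pi\big(J(W_m)G_1\big)-2^{-m}\Pi\big(U(M_m)F'\big).$$
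Parseval's identity gives $\|G_1'\|_2\le2^m\ell\tau$ and $\|F'\|_2\le\ell$. By (H1), the operator norm of $J(W_m(t))$ is at most $\ell$. Therefore
$$\|J(X_m)G_0\|_2\le\ell\,(2\tau+2^{-7}).\tag{8}$$

For $Y\in\mathcal H_\ell$, write $\|J(w)Y\|^2=w^T\Gamma_Yw$ with $\Gamma_Y$ a real symmetric $3\times3$ matrix. It is positive semidefinite, and by (H2) its trace is $\ell(\ell+1)\|Y\|^2$. Lemma 5 now gives
$$\|J(X_m)G_0\|_2^2=\mathbb E\operatorname{tr}\big(C_m(\theta)\,\Gamma_{B(\theta)}\big)\ge2^{-11}\ell^2(1-\tau^2).\tag{9}$$
Comparing (8) and (9), the factor $\ell$ cancels:
$$2^{-11}(1-\tau^2)\le(2\tau+2^{-7})^2.$$
If $\tau<2^{-8}$, this forces $1-\tau^2\le1/2$, a contradiction. ∎

## 4. Joint equidistribution on short arcs

**Proposition 8.** *Let $\beta=10^{-7}=10\delta$. Suppose that $\Psi:\mathbb B\times\mathbb S\to\mathbb R$ satisfies $|\Psi|\le\Lambda$ and is $\Lambda$-Lipschitz in each variable. If $I$ is an interval with $|I|\le2\pi$ and $L:=2^k|I|\ge1$, then*
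$$\frac1{|I|}\int_I\Psi\big(W_k(t),v_k(t)\big)\,dt=\iint\Psi\,d\nu\,d\sigma+O(\Lambda L^{-\beta}).$$

*Proof.* We may assume $\Lambda=1$ and $L\ge1000$. Put
$$m=\lfloor\tfrac13\log_2L\rfloor,\qquad j=k-2m,\qquad p=k-m.$$
Since $2^{2m}\le L^{2/3}\le L/10\le2^k$, we have $j\ge0$ and $2^j|I|\ge L^{1/3}$.

*Step 1: separating the last $m$ rotations.* Let $\Phi(\theta,v)=\Psi(W_m(\theta),M_m(\theta)v)$. This function is continuous, bounded by $1$, and $1$-Lipschitz in $v$. By (4),
$$\Psi(W_k(t),v_k(t))=\Phi(2^pt,v_p(t))+O(2^{-m}).$$
By the rotation invariance of $\sigma$ and (5),
$$\mathbb E\int\Phi(\theta,v)\,d\sigma(v)=\iint\Psi\,d\nu\,d\sigma+O(2^{-m}).\tag{10}$$

*Step 2: smoothing the interval.* Let $\chi$ be the periodic function equal to $2\pi/|I|$ on $I+2\pi\mathbb Z$ and to $0$ elsewhere. Let $\psi$ be its convolution with the Fejér kernel $K$ of degree $2^j-1$. Then $\psi\ge0$, $\mathbb E\psi=1$ and $\deg\psi<2^j$. In particular $\mathcal A^j\psi=1$.

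For $|s|\le\pi$ we have $K(s)\ll\min(2^j,2^{-j}s^{-2})$ and
$$\mathbb E|\chi(\cdot-s)-\chi|\le2\min(1,|s|/|I|)\le2(|s|/|I|)^{1/2}.$$
Integrating against $K$ gives $\mathbb E|\psi-\chi|\ll(2^j|I|)^{-1/2}\le L^{-1/6}$.

*Step 3: smoothing on the sphere.* Let $D=\lceil L^{2\beta}\rceil$ and
$$\Phi_D(\theta,v)=\int\Phi(\theta,u)\,(D+1)\Big(\frac{1+u\cdot v}2\Big)^Dd\sigma(u).$$
Since $(1+u\cdot v)/2$ is uniform on $[0,1]$, the kernel has integral $1$, and its integral against $|u-v|^2$ is $4/(D+2)$. Thus $|\Phi_D|\le1$ and $|\Phi_D-\Phi|\le2D^{-1/2}$. As $\Phi_D$ is a polynomial of degree at most $D$ in $v$, we can write
$$\Phi_D(\theta,\cdot)=\sum_{\ell=0}^DY_\ell(\theta),\qquad Y_\ell(\theta)\in\mathcal H_\ell,\qquad\sum_{\ell=0}^D\|Y_\ell\|_2^2\le1,$$
where $Y_0(\theta)=\int\Phi(\theta,v)\,d\sigma(v)$.

By Steps 1–3, the average in the proposition equals
$$\mathbb E\big[\psi(t)\,\Phi_D(2^pt,v_p(t))\big]+O(L^{-\beta}).$$

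*Step 4: applying the spectral gap.* By (H3), $Y(Me_1)=\langle Y,U(M)Z_\ell\rangle$ for $Y\in\mathcal H_\ell$. The last mean is therefore
$$\sum_{\ell=0}^D\mathbb E\big\langle Y_\ell(2^pt),\,\psi(t)U(M_p(t))Z_\ell\big\rangle=\sum_{\ell=0}^D\mathbb E\big\langle Y_\ell,\,\mathcal S^p(\psi Z_\ell)\big\rangle .$$
Since $\mathcal A^p\psi=1$, the term $\ell=0$ is $\mathbb EY_0$, which is the left side of (10).

For $\ell\ge1$ put $F_\ell=\mathcal S^j(\psi Z_\ell)=\mathcal A^j(\psi\,U(M_j)Z_\ell)$. The function $\psi\,U(M_j)Z_\ell$ has degree at most $(2^j-1)(\ell+1)<2^j(\ell+1)$, so $F_\ell\in\mathcal P_\ell$. Since $\psi\ge0$,
$$\|F_\ell(\theta)\|\le\|Z_\ell\|\,\mathcal A^j\psi(\theta)=\sqrt{2\ell+1}.$$
Now $\mathcal S^p(\psi Z_\ell)=\mathcal S^mF_\ell$. By Proposition 7 and Cauchy–Schwarz, the terms with $\ell\ge1$ contribute at most
$$2\cdot2^{-\alpha m}\sum_{\ell=1}^D\sqrt{2\ell+1}\,\|Y_\ell\|_2\le2(D+1)2^{-\alpha m}\ll L^{2\beta-\alpha/3}\le L^{-\beta}$$
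in absolute value. ∎

**Proof of Theorem 2.** Let $L=n|I|$ and $\tau=L^{-\beta/2}$. Bound the indicator of $V$ above and below by $\tau^{-1}$-Lipschitz functions $\phi_\pm:[-1,1]\to[0,1]$ whose integrals are $|V|+O(\tau)$. Apply Proposition 8 to $\Psi(w,v)=\phi_\pm(\xi)$. Since $\xi$ is uniform on $[-1,1]$, both averages equal $|V|/2+O(\tau+\tau^{-1}L^{-\beta})$. The error is $O(L^{-5\delta})$. ∎

## 5. Counting the crossings

We use the change of variables formula
$$\int_I\phi(F(t))\,|F'(t)|\,dt=\int_{\mathbb R}\phi(\xi)\,\#\{t\in I:F(t)=\xi\}\,d\xi,\tag{11}$$
valid for real $C^1$ functions $F$ and continuous $\phi\ge0$. It counts crossings on average over the level. To pass to a single level we need to control the critical points.

**Lemma 9.** *There are absolute constants $L_0$ and $C_0$ with the following property. If $n\ge L_0$ and $u\in\mathbb S$, then $u\cdot v_k'$ has at most $C_0$ zeros, counted with multiplicity, in any closed interval of length $1/n$. For $f_k'=e_3\cdot v_k'$ the conclusion holds for all $k\ge1$.*

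*Proof.* The functions $\max(\pm u\cdot v,0)$ are bounded by $1$, are $1$-Lipschitz, and have $\sigma$-integral $1/4$. By Proposition 8 there is an absolute $L_0\ge1$ such that, for $n\ge L_0$, every interval of length $L_0/n$ contains a point where $u\cdot v_k\ge1/8$ and a point where $u\cdot v_k\le-1/8$.

Enlarge the given interval to one of length $L_0/n$. By the mean value theorem, the larger interval contains a point $t_0$ with $|u\cdot v_k'(t_0)|\ge n/(4L_0)$. Consider the entire function
$$H(z)=n^{-1}\,u\cdot v_k'(t_0+z/n).$$
By (3), $|H|\le1$ on the real line. Since $u\cdot v_k'$ is a trigonometric polynomial of degree less than $n$, the maximum principle gives $|H(z)|\le e^{|\operatorname{Im}z|}$. Also $|H(0)|\ge1/(4L_0)$. Jensen's formula on $|z|\le2L_0$ shows that $H$ has at most $(2L_0+\log(4L_0))/\log2$ zeros in $|z|\le L_0$. This proves the first assertion.

For $2\le n<L_0$, the trigonometric polynomial $f_k$ has degree exactly $n-1\geq 1$. So $f_k'$ has fewer than $2L_0$ zeros in a period. ∎

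**Proof of Theorem 1.** Write $f=f_k$, $L=n|I|\ge1$ and $\varepsilon=L^{-2\delta}$.

*Step 1: few critical values lie near $\eta$.* Let $\mu$ be the number of zeros $t\in I$ of $f'$, counted with multiplicity, for which $|f(t)-\eta|\le\varepsilon$. Put $\rho=\sqrt\varepsilon/n$, so that $\rho\le1/n\le|I|$.

Bernstein's inequality gives $|f''|\le n^2$. So for each such $t$ we have $|f-\eta|\le2\varepsilon$ on $I\cap[t-\rho,t+\rho]$, an interval of length at least $\rho$. By Lemma 9, these intervals, taken with multiplicity, cover each point at most $2C_0$ times. Theorem 2 now gives
$$\mu\rho\le2C_0\,\big|\{s\in I:|f(s)-\eta|\le2\varepsilon\}\big|\ll(\varepsilon+L^{-5\delta})|I|\ll\varepsilon|I|.$$
Hence
$$\mu\ll\sqrt\varepsilon\,L=L^{1-\delta}.\tag{12}$$

*Step 2: nearby levels have nearly the same count.* Cut $I$ at the zeros of $f'$ into open intervals on which $f$ is strictly monotone. Call a cut point, or an endpoint of $I$, *exceptional* if the value of $f$ there lies in $[\eta-\varepsilon,\eta+\varepsilon]$. There are at most $\mu+2$ exceptional points.

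If neither endpoint of a piece is exceptional, then its image either contains $[\eta-\varepsilon,\eta+\varepsilon]$ or is disjoint from it. Such a piece contributes equally to $N_k(I,\xi)$ for all $\xi$ in that range. There are at most $2(\mu+2)$ other pieces, and each contributes $0$ or $1$. A cut point or endpoint contributes only if it is exceptional. Therefore
$$|N_k(I,\xi)-N_k(I,\eta)|\le3(\mu+2)\ll L^{1-\delta}\qquad(\xi\in\mathbb R,\ |\xi-\eta|\le\varepsilon).\tag{13}$$

*Step 3: averaging over the level.* Let $\phi(\xi)=\varepsilon^{-1}\max(0,1-|\xi-\eta|/\varepsilon)$, which has integral $1$ over $\mathbb R$. Put
$$\Psi(w,v)=\phi(\xi)\,|ay-bx|.$$
Proposition 8 applies to $\Psi$ with $\Lambda\ll\varepsilon^{-2}=L^{4\delta}$. By (3), $f'=n(a_ky_k-b_kx_k)$. So (13) and (11) give
$$\begin{aligned}N_k(I,\eta)&=\int_{\mathbb R}\phi(\xi)N_k(I,\xi)\,d\xi+O(L^{1-\delta})\\&=n\int_I\Psi(W_k,v_k)\,dt+O(L^{1-\delta})\\&=L\iint\Psi\,d\nu\,d\sigma+O(L^{1-\delta}).\end{aligned}$$

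Under $\sigma$, the height $\xi$ is uniform on $[-1,1]$. Given $\xi$, the point $(x,y)$ is uniform on the circle of radius $\sqrt{1-\xi^2}$. The mean of $|ay-bx|$ on this circle is $\frac2\pi\sqrt{a^2+b^2}\sqrt{1-\xi^2}$. By (6),
$$\iint\Psi\,d\nu\,d\sigma=\frac\kappa{2\pi}\int_{-1}^1\phi(\xi)\sqrt{1-\xi^2}\,d\xi=\frac\kappa{2\pi}\sqrt{1-\eta^2}+O(\sqrt\varepsilon).$$
The last equality holds because $\sqrt{\max(0,1-\xi^2)}$ is Hölder continuous of order $1/2$ on $\mathbb R$. Since $\sqrt\varepsilon=L^{-\delta}$, the asymptotic formula follows.

Counting with multiplicity adds at most $\mu$ solutions, which is within the error term by (12). The bounds on $\kappa$ are Lemma 6. ∎

## 6. Zeros in the unit disk

**Proof of Theorem 3.** We may assume $n\ge\max(2,L_0)$. Zeros of $P_k$ and $Q_k$ on the unit circle correspond to solutions of $f_k=-1$ and $f_k=1$. By Theorem 1 there are $O(n^{1-\delta})$ of them, counted with multiplicity.

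For a polynomial $P$, let $Z^*(P)$ be the number of its zeros in the open disk plus half the number on the circle. The mean of $\operatorname{Re}\frac z{z-z_0}$ over $|z|=1$ is $1$, $1/2$ or $0$ according as $z_0$ lies inside, on or outside the circle. So $Z^*(P)$ is the mean of $\operatorname{Re}(zP'/P)$ over the circle.

The classical identity $Q_k(-z)=\pm z^{n-1}P_k(1/z)$ (see [3, Chapter 4]) gives
$$Z^*(P_k)+Z^*(Q_k)=n-1.$$
With $\zeta=x_k+iy_k=\overline{P_k}Q_k/n$, viewed as a function of $t$, we also have
$$Z^*(Q_k)-Z^*(P_k)=\mathbb E\operatorname{Im}(\zeta'/\zeta).$$
It remains to show that this mean is $O(n^{1-\delta})$.

Put $r^2=x^2+y^2$. By (3), away from the zeros of $\zeta$,
$$\operatorname{Im}(\zeta'/\zeta)=n\,\Theta(W_k,v_k),\qquad\Theta(w,v)=\frac{cr^2-\xi(ax+by)}{r^2}.$$
Let $\varepsilon=n^{-2\delta}$, and define $\Psi$ like $\Theta$ but with denominator $\max(r^2,\varepsilon)$. Then $\iint\Psi\,d\nu\,d\sigma=0$, because $\int c\,d\nu=0$ and the remaining term is odd in $\xi$. Proposition 8 with $\Lambda\ll\varepsilon^{-2}$ gives
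$$n\,\mathbb E\,\Psi(W_k,v_k)=O(n^{1-\delta}).\tag{14}$$

We have $\Psi=\Theta$ when $r^2\ge\varepsilon$, and $|\Theta-\Psi|\le|\Theta|$ otherwise. Divide the period into $7n$ equal intervals, whose length then lies between $1/(2n)$ and $1/n$. Call one of them *bad* if it contains a point where $|\zeta|^2<\varepsilon$.

Since $|\zeta'|\le n$, a bad interval contains a subinterval of length $\sqrt\varepsilon/(2n)$ on which $|\zeta|^2\le4\varepsilon$. There $|f_k|\ge f_k^2\ge1-4\varepsilon$. By Theorem 2, the set where $|f_k|\ge1-4\varepsilon$ has measure $O(\varepsilon)$. So there are $O(\sqrt\varepsilon\,n)=O(n^{1-\delta})$ bad intervals.

Let $I'$ be a bad interval. Apply (11) to a smooth branch of $\arg\zeta$ on each component of $I'\setminus\{\zeta=0\}$, and reduce its values modulo $\pi$. By Lemma 9 and Rolle's theorem,
$$\int_{I'}|\operatorname{Im}(\zeta'/\zeta)|\,dt\le\int_0^\pi\#\{t\in I':x_k(t)\sin\varphi-y_k(t)\cos\varphi=0\}\,d\varphi\le\pi(C_0+1).$$
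Summing over the bad intervals gives $n\,\mathbb E|(\Theta-\Psi)(W_k,v_k)|\ll n^{1-\delta}$. Together with (14), this proves the theorem. ∎

## 7. A bound for every $k$

The following is the argument of [6], with the zeros at grid points counted more carefully.

**Proof of Theorem 4.** For $k=2$, the function $f_2(t)=\sin t\sin2t$ has four distinct zeros in a period.

Let $k\ge3$. For $j$ modulo $n$ put $t_j=2\pi j/n$ and $A_j=f_{k-2}(t_j)$. Since $2^{k-1}t_j=\pi j$, (1) gives $f_k(t_j)=(-1)^jA_j$.

Let $d$ be the number of $j$ with $A_j=0$, and let $s$ be the number with $A_jA_{j+1}<0$. The trigonometric polynomial $f_{k-2}$ is nonzero and has degree $n/4-1$, so $d+s\le n/2-2$.

At least $n-s-2d$ indices satisfy $A_jA_{j+1}>0$. For each of them, $f_k$ has a zero in the open interval $(t_j,t_{j+1})$. In addition, $f_k$ vanishes at $d$ grid points. Hence
$$N_k(0)\ge n-s-d\ge n/2+2.\qquad∎$$
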